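\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{res}{Result}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\CM}{\mathbb C}
\newcommand{\RM}{\mathbb R}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\hD}{{\widehat{D}}}
\newcommand{\Pf}{\noindent{\bf Proof: }}
\newcommand{\EPf}{\hfill$\Box$\vspace{.2cm}}

\begin{document}

\title{Optimal Spectral Metrics on Crossed Products}
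\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellissard, Marcolli and Reihani proved that the crossed product of a compact spectral metric space by an equicontinuous automorphism is again a compact spectral metric space. Here the automorphism is replaced by an arbitrary action of an arbitrary countable group. The reduced crossed product always carries an untwisted compact spectral metric space which distorts the original Connes metric as little as possible, and the dual coaction can be made isometric if the group is exact. The distortion is bounded by an explicit modulus, which is sharp for every rate of growth of the action. For classical metric spaces the optimal metric is computed exactly. For one automorphism of a noncommutative space, the linear growth condition imposed by the Leibniz rule is shown to be insufficient for keeping the metric. Under this condition a small distance $r$ is stretched by a factor at most $\exp(C\sqrt{\log(1/r)})$, and this is sharp up to the value of $C$.
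\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $X=(\Aa,\Hh,D)$ be a spectral triple. Throughout, this means that $\Aa$ is a separable unital $C^\ast$-algebra, represented faithfully and unitally on $\Hh$, that $D$ is selfadjoint with compact resolvent, and that the seminorm $L_X(a)=\|[D,a]\|$ is finite on a dense subalgebra $\Cc^1(X)$. This seminorm defines a distance between states \cite{Co89}. When a group acts on $\Aa$, one would like to have such a distance for the crossed product too.

Bellissard, Marcolli and Reihani \cite{BMR} obtained one for an equicontinuous automorphism $\alpha$. Some hypothesis is needed if the metric of $\Aa$ is to be kept. Indeed, if the unitary implementing $\alpha$ has a bounded commutator with a Dirac operator $\hD$, the Leibniz rule allows $\|[\hD,\alpha^n(a)]\|$ to grow at most linearly, while a hyperbolic map makes Lipschitz constants grow exponentially. This argument does not forbid a change of metric, and it leads to the following question.

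\begin{prob}
Given a compact spectral metric space and an arbitrary action, does the crossed product carry a compact spectral metric space in which the group elements and the Lipschitz elements of $\Aa$ are Lipschitz? How close to the original metric can the induced metric on the states of $\Aa$ be?
\hfill $\Box$
\end{prob}

\noindent It will be shown that the first question always has a positive answer, and sharp answers will be given to the second.

\subsection{Definitions and Known Results}

\noindent The {\em Connes metric} on the state space $S(\Aa)$ is
$$d_X(\phi,\psi)=\sup\{|\phi(a)-\psi(a)|\,;\,L_X(a)\leq 1\}\,.$$
The supremum is unchanged if only selfadjoint $a$ are used. The triple $X$ is a {\em compact spectral metric space} if its Lipschitz ball $\{L_X\leq 1\}$ has precompact image in $\Aa/\CM 1$. This holds exactly when $d_X$ is a metric defining the weak$^\ast$ topology \cite{Ri98}. An action $\alpha$ of a group $G$ is {\em quasi-isometric} if $L_X\circ\alpha_g\leq K_gL_X$ for some constants $K_g$. It is {\em equicontinuous} if one constant serves for all $g$.

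\begin{res}[\cite{BMR}, Theorem 2]
\label{res-BMR}
An automorphism $\alpha$ is equicontinuous for a compact spectral metric space $X$ over $\Aa$ if and only if $\Aa\rtimes_\alpha\ZM$ carries a compact spectral metric space $Y$, with Dirac operator $\hD$, having three properties: (i) the dual action is quasi-isometric; (ii) for the canonical unitary $u$, the operator $u^{-1}[\hD,u]$ is bounded and lies in the commutant of $\Aa$; (iii) $X$ and $Y$ give equivalent metrics on $S(\Aa)$.
\end{res}

\noindent The commutation in (ii) forces $\alpha$ to be an isometry for $Y$. It is the requirement that will be dropped.

From now on, $X$ is a compact spectral metric space, $G$ is a countable group, $\alpha$ is any action of $G$ on $\Aa$, and $\Bb=\Aa\rtimes_{\alpha,r}G$, with canonical unitaries $u_g$. A length function $\ell:G\to\{0,1,2,\dots\}$ is fixed. It is symmetric and subadditive, vanishes only at the unit $e$, and has finite balls. Every countable group has one. On $\ZM$ the choice is $\ell(n)=|n|$.

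\begin{defini}
An extension of $X$ is a spectral triple $Y=(\Bb,\Kk,\hD)$ such that
$$L_Y(a)\leq L_X(a)\quad(a\in\Aa)\,,\hspace{1.5cm}L_Y(u_g)\leq\ell(g)\quad(g\in G)\,.$$
The metric on $S(\Aa)$ defined by the restriction of $L_Y$ to $\Aa$ is denoted by $d_Y$. Thus $d_Y\geq d_X$.
\end{defini}

\noindent If $\ell$ is a word length, these inequalities are only a normalization. By the closed graph theorem, they hold after rescaling $\hD$ as soon as $\Cc^1(Y)$ contains $\Cc^1(X)$ and the $u_g$.

The dual coaction $\hat\alpha:\Bb\to\Bb\otimes C^\ast_r(G)$ is given by $\hat\alpha(au_g)=au_g\otimes\lambda_g$. It will be called {\em isometric} if $\|[\hD\otimes1,\hat\alpha(b)]\|=L_Y(b)$ for all $b$. For $G=\ZM$ this says that $L_Y$ is invariant under the dual action of the circle.

\subsection{Main Results}

\noindent The failure of equicontinuity is measured by the functions
\begin{align*}
\Omega_n(r)&=\sup\{d_X(\phi\circ\alpha_g,\psi\circ\alpha_g)\,;\,\ell(g)<n,\ d_X(\phi,\psi)\leq r\}\,,\\
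\varpi(r)&=\inf_{n\geq1}\ \max\{\Omega_n(r),1/n\}\,.
\end{align*}
Each $\alpha_g$ is uniformly continuous on the compact space $S(\Aa)$, so $\varpi(r)\to0$ as $r\to0$.

\begin{theo}
\label{th-main}
For every $X$, $G$, $\ell$ and $\alpha$ there is an extension $Y$ of $X$ such that

(i) $Y$ is a compact spectral metric space,

(ii) $d_Y\leq d_{Y'}$ for every extension $Y'$,

(iii) $d_X\leq d_Y\leq 4\,\varpi(d_X)$,

(iv) if $G$ is exact, for instance if $G=\ZM$, the dual coaction is isometric.
\end{theo}

\noindent By (ii), the metric $d_Y$ depends only on $(X,\alpha,\ell)$. It will be called the {\em optimal metric} and denoted by $d_\ast$. Its modulus of continuity is
$$m(r)=\sup\{d_\ast(\phi,\psi)\,;\,d_X(\phi,\psi)\leq r\}\,.$$

\begin{coro}
\label{cor-rates}
(i) If the action is equicontinuous, $d_\ast$ is equivalent to $d_X$.

(ii) If $\Omega_n(r)\leq Cn^sr^\theta$ with $s\geq0$ and $\theta>0$, then $m(r)=O(r^{\theta/(1+s)})$ as $r\to0$. Conversely, if the metric of some extension is H\"older continuous with respect to $d_X$, a bound of this form holds.

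(iii) If $\ell$ is a word length and the action is quasi-isometric, then $m(r)=O(1/\log(1/r))$.

(iv) In all cases $c\,\varpi(r)^2\leq m(r)\leq4\,\varpi(r)$ for $0<r\leq 1$, where $c>0$ depends only on $X$.
\end{coro}

\noindent The space $X$ will be called {\em classical} if $\Aa=C(Z)$ for a compact metric space $(Z,d)$, and $L_X$ is the Lipschitz constant on real functions. Every compact metric space arises in this way \cite{ChI07}. The action is then written $\alpha_g(a)(x)=a(g^{-1}x)$.

\begin{theo}
\label{th-class}
(i) If $X$ is classical and $x\neq y$ are points of $Z$, then
$$\frac{1}{d_\ast(x,y)}=\inf_{g\in G}\left(\frac{1}{d(gx,gy)}+\ell(g)\right).$$

(ii) In this case $d_\ast$ is equivalent to $d_X$ on $S(\Aa)$ if and only if there is a constant $K$ with
\begin{equation}
\label{eq-crit}
\frac{1}{d(x,y)}\leq K\left(\frac{1}{d(gx,gy)}+\ell(g)\right)\qquad(x\neq y,\ g\in G)\,.
\end{equation}

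(iii) Let $\Lambda:G\to[1,\infty)$ be proper, symmetric and submultiplicative, with $\Lambda(e)=1$. There is an action on a classical space for which $g$ has Lipschitz constant $\Lambda(g)$ and $m(r)\geq\varpi(r)/3$ for $0<r\leq1$.
\end{theo}

\noindent So the bound of Theorem~\ref{th-main} is sharp, within a factor $12$, for every group and every such rate of growth. Condition (\ref{eq-crit}) amounts to equicontinuity on length spaces, but the full shift satisfies it for a suitable metric (Section~\ref{ssect-ex}).

The noncommutative counterpart of (\ref{eq-crit}) is suggested by the Leibniz rule. Let $L_X$ be extended to matrices over $\Aa$ by $L_X(a)=\|[D\otimes1,a]\|$. An automorphism $\alpha$ has {\em linear growth} if, for some $K\geq1$,
\begin{equation}
\label{eq-lin}
L_X(\alpha^n(a))\leq K\big(L_X(a)+|n|\,\|a\|\big)\qquad(n\in\ZM,\ k\geq 1,\ a\in M_k(\Aa))\,.
\end{equation}
Up to replacing $X$ by a space with an equivalent metric, this is necessary for $d_\ast$ to be equivalent to $d_X$, because the restriction of $Y$ to $\Aa$ satisfies (\ref{eq-lin}) with $K=2$. The last theorem shows that it is not sufficient, and by how much it fails.

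\begin{theo}
\label{th-lin}
Let $G=\ZM$.

(i) If (\ref{eq-lin}) holds and $r=d_X(\phi,\psi)\in(0,1/2]$, then
$$d_\ast(\phi,\psi)\leq16\,r\,(8K)^{\lceil\sqrt{\log_2(1/r)}\,\rceil}\,.$$

(ii) There are a compact spectral metric space, an automorphism of linear growth, and pairs of states at arbitrarily small distances $r=d_X(\phi,\psi)>0$, such that
$$d_\ast(\phi,\psi)\geq\frac{r}{48}\;2^{\sqrt{\log_2(1/r)}}\,.$$
\end{theo}

\begin{rem}
These results concern the metric. The seminorm of $Y$ is canonical, but its Dirac operator depends on choices. It is positive, so it carries no $K$-homological information, and no summability is claimed. Any other extension can be added to $Y$ as a direct summand without affecting (i), (ii) or (iii) of Theorem~\ref{th-main}. It is not decided here whether the case $k=1$ of (\ref{eq-lin}) is enough in Theorem~\ref{th-lin}(i).
\hfill $\Box$
\end{rem}

\subsection{Some History}

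\noindent The equicontinuous construction of \cite{BMR} was carried over to other discrete groups by Hawkins, Skalski, White and Zacharias \cite{HSWZ} and by Paterson \cite{Pa14}, who studied the dual coaction. Its metric properties were established, under suitable hypotheses, for virtually abelian groups by Klisse \cite{Kl23} and for groups of polynomial growth by Austad, Kaad and Kyed \cite{AKK}. These works use a Dirac operator built from a length function. For a word length, that operator can fail to give a spectral metric space even when $\Aa=\CM$ \cite{Kl26}.

Without equicontinuity, several routes have been taken. In \cite{BMR} the algebra is replaced by a nonunital metric bundle. Logarithmic dampening \cite{GMR} turns certain twisted spectral triples into ordinary ones with the same $K$-homology class. Kaad and Kyed \cite{KK21} obtained quantum metrics on crossed products by quasi-isometries, from seminorms which are not given by a spectral triple. The closest work is that of Latr\'emoli\`ere \cite{La26}. For a class of actions of $\ZM^d$ containing the quasi-isometric ones, he constructs {\em twisted} metric spectral triples, and in the quasi-isometric case they restrict to the original metric. The present paper works with ordinary spectral triples, for all actions of all countable groups, and determines the metric cost of having no twist.

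Several tools are borrowed. Summing a quasicentral approximate unit \cite{Ar77} to produce a compact resolvent is an idea of Baaj and Julg \cite{BJ83}. Dirac operators made of shifted bounded blocks appear in \cite{ChI07}. The reduction to finitely many Fourier coefficients follows the pattern of \cite{BMR}. The sources of Lemmas~\ref{lem-key} and \ref{lem-approx}, on which the metric estimates rest, are indicated where they are stated.

\subsection{Plan of the Paper}

\noindent Section~\ref{sect-opt} constructs $Y$. Section~\ref{sect-dist} estimates its metric and completes the proofs of Theorem~\ref{th-main} and Corollary~\ref{cor-rates}. Classical spaces are treated in Section~\ref{sect-class}, and Theorem~\ref{th-lin} is proved in Section~\ref{sect-lin}. Representations are unital, and are omitted from the notation when no confusion can arise. Inner products are linear in the second variable.

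\section{The Optimal Extension}
\label{sect-opt}

\noindent The seminorm of $Y$ will be defined first, as a supremum of commutators with bounded operators. A Dirac operator will then be found for it.

\subsection{Commutators}

\noindent For $Q$ selfadjoint and $b$ bounded, $\|[Q,b]\|\in[0,\infty]$ is the norm of the form $\langle Q\zeta,b\eta\rangle-\langle\zeta,bQ\eta\rangle$ on the domain of $Q$. If it is finite, $b$ preserves this domain and
$$[(Q\pm i)^{-1},b]=-(Q\pm i)^{-1}[Q,b](Q\pm i)^{-1}\,.$$
Two consequences will be used. First, the bounded operators
$$Q^{(t)}=Q(1+t^2Q^2)^{-1}=\frac{(tQ+i)^{-1}+(tQ-i)^{-1}}{2t}$$
converge to $Q$ pointwise on its domain as $t\to0$. Hence
\begin{equation}
\label{eq-sup}
\|[Q,b]\|=\sup_{t>0}\|[Q^{(t)},b]\|\,.
\end{equation}
Second, the Cayley transform $U=1-2i(Q+i)^{-1}$ is unitary, and $[U,b]=2i(Q+i)^{-1}[Q,b](Q+i)^{-1}$ when $[Q,b]$ is bounded. So, for $\zeta,\eta$ in the domain of $Q$,
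\begin{equation}
\label{eq-cayley}
\|[U,b]\|\leq2\|[Q,b]\|\,,\qquad
2\,|\langle\zeta,[Q,b]\eta\rangle|\leq\|[U,b]\|\,\|\zeta\|_Q\,\|\eta\|_Q\,,
\end{equation}
where $\|\eta\|_Q^2=\|\eta\|^2+\|Q\eta\|^2$.

\begin{res}[\cite{Ar77}]
\label{res-qc}
Given a norm compact set of bounded operators, finitely many vectors and $\epsilon>0$, there is a positive contraction $E$ of finite rank such that $\|[E,b]\|<\epsilon$ for each of these operators and $\|E\xi-\xi\|<\epsilon$ for each of these vectors.
\end{res}

\subsection{Probes}

\begin{defini}
A probe is a bounded operator $T$ on the space of a representation $\pi$ of $\Bb$, such that $\|[T,\pi(a)]\|\leq L_X(a)$ for $a\in\Aa$ and $\|[T,\pi(u_g)]\|\leq\ell(g)$ for $g\in G$.
\end{defini}

\noindent Fix a state $\phi_0$ of $\Aa$. Then $T$ is a probe exactly when $\|[T,\pi(b)]\|\leq1$ on the set
$$\Sigma=\{a\in\Aa\,;\,L_X(a)\leq1,\ \phi_0(a)=0\}\cup\{u_g/\ell(g)\,;\,g\neq e\}\,.$$
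This set is norm compact. The adjoint of a probe is a probe. An operator $V$ between the spaces of two representations will be viewed as an off-diagonal operator on their direct sum. Its commutator with $b$ then has norm $\|V\pi_1(b)-\pi_2(b)V\|$.

Any representation $\rho$ of $\Aa$ on $\Hh_0$ induces a {\em regular} representation of $\Bb$ on $\ell^2(G,\Hh_0)$:
$$(a\xi)(g)=\rho(\alpha_g^{-1}(a))\,\xi(g)\,,\hspace{1.5cm}(u_s\xi)(g)=\xi(s^{-1}g)\,.$$
A probe is {\em diagonal} if it has the form $T=\bigoplus_gT_g$ in a regular representation. For a bounded family $(T_g)$ the conditions read
\begin{equation}
\label{eq-diag}
\|[T_g,\rho(a)]\|\leq L_X(\alpha_g(a))\,,\hspace{1.5cm}\|T_{sg}-T_g\|\leq\ell(s)\,.
\end{equation}
For $b\in\Bb$, let $M(b)$ be the supremum of $\|[T,\pi(b)]\|$ over all probes, and let $M_0(b)\leq M(b)$ be the supremum over the diagonal ones.

\begin{lemma}
\label{lem-max}
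Every extension $Y'$ satisfies $L_{Y'}\leq M$. Moreover $M=M_0$ on $\Aa$.
\end{lemma}

\Pf If $D'$ is the Dirac operator of $Y'$, eq.~(\ref{eq-sup}) shows that each $D'^{(t)}$ is a probe, and then that $L_{Y'}\leq M$. Given a probe $T$, the family $T_g=\pi(u_g)^\ast T\pi(u_g)$ satisfies (\ref{eq-diag}) with $\rho=\pi|_\Aa$. Since $T_e=T$, it follows that $\|[T,\pi(a)]\|\leq M_0(a)$ for $a\in\Aa$.
\EPf

\subsection{The Dirac Operator}

\begin{proposi}
\label{prop-dirac}
There is an extension whose seminorm is $M$. There is also an extension whose seminorm is $M_0$ and for which the dual coaction is isometric.
\end{proposi}

\Pf Let $M'$ be $M$ or $M_0$. In the second case all representations below are regular and all probes are diagonal.

(i) Let $\pi$ be a representation on a separable space, with a dense sequence $(\xi_i)$. For each $k\geq1$ there is a positive contraction $E_k$ of finite rank such that $2^kE_k$ is a probe and $\|(1-E_k)\xi_i\|\leq2^{-k}$ for $i\leq k$. For $M$ this is Result~\ref{res-qc}, applied to $\pi(\Sigma)$. For $M_0$ take $E_k=\bigoplus_g(1-\ell(g)/n)_+E$, where $n\geq 2^k$ is large and $E$ is then given by Result~\ref{res-qc} for the set $\bigcup_{\ell(g)<n}\rho(\alpha_g^{-1}(\Sigma\cap\Aa))$.

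The operators $S_p=\sum_{k\leq p}(1-E_k)$ form an increasing sequence of probes. The limit of their quadratic forms is finite at each $\xi_i$. By the monotone convergence theorem for forms \cite{Si78}, it is the form of a positive selfadjoint operator $N$, and $S_p\to N$ in the strong resolvent sense. For every $p$ one has $N\geq S_p$, and $S_p-p$ has finite rank. Hence $N$ has compact resolvent. Since $S_p^{(t)}\to N^{(t)}$ strongly, eq.~(\ref{eq-sup}) gives $\|[N,\pi(b)]\|\leq M'(b)$ for all $b\in\Bb$.

(ii) By restriction to reducing subspaces, $M'$ can be computed with probes on separable spaces. The sets $\{(b,t)\,;\,\|[T,\pi(b)]\|>t\}$ are open in the second countable space $\Bb\times\RM$, so countably many probes suffice. Add the zero probe in a faithful regular representation. List these probes as $(\pi_j,T_j)_{j\geq1}$, each one occurring infinitely often, and let $N_j$ be given by (i) for $\pi_j$. On the space of $\pi_j\oplus\pi_j$ put
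$$D_j=j+\|T_j\|+\frac1j\begin{bmatrix}N_j&0\\0&N_j\end{bmatrix}+\Big(1-\frac1j\Big)\begin{bmatrix}0&T_j^\ast\\T_j&0\end{bmatrix}.$$
Each $D_j$ has compact resolvent and $D_j\geq j$. Thus $\hD=\bigoplus_jD_j$ has compact resolvent. The lower left corner of the commutator, and the triangle inequality, give
$$(1-1/j)\,\|[T_j,b]\|\leq\|[D_j,b]\|\leq M'(b)\,.$$
Therefore $\|[\hD,b]\|=M'(b)$ for all $b\in\Bb$. This seminorm is at most $L_X$ on $\Aa$ and at most $\ell(g)$ at $u_g$. In particular it is finite on a dense subalgebra, and $\hD$ defines an extension.

(iii) For $M_0$, the Hilbert space is that of a regular representation, and $\hD$ commutes with the coordinate projections $P_g$. The unitary $W=\sum_gP_g\otimes\lambda_g$ commutes with $\hD\otimes1$ and satisfies $W(b\otimes1)W^\ast=\hat\alpha(b)$. So the coaction is isometric.
\EPf

\subsection{Compactness of the Lipschitz Ball}

\begin{proposi}
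\label{prop-comp}
The set $\{M\leq1\}$ is precompact in $\Bb/\CM1$.
\end{proposi}

\Pf Let $\phi$ be a state of $\Bb$, with GNS representation $\pi_\phi$ and cyclic vector $\xi_\phi$, and let $\epsilon>0$. Apply Result~\ref{res-qc} to $\pi_\phi(\Sigma)$ and $\xi_\phi$. A positive contraction $E$ which almost fixes $\xi_\phi$ is close in norm to $P+(1-P)E(1-P)$, where $P=|\xi_\phi\rangle\langle\xi_\phi|$. Also, the vectors $\pi_\phi(x)\xi_\phi$ with $\phi(x)=0$ are dense in $\xi_\phi^\perp$. Hence there are finitely many $x_i\in\ker\phi$ such that the operator
$$V_\phi=P+\sum_i|\pi_\phi(x_i)\xi_\phi\rangle\langle\pi_\phi(x_i)\xi_\phi|$$
satisfies $\|[V_\phi,\pi_\phi(b)]\|<\epsilon$ on $\Sigma$. For any state $\psi$ define
$$V_\psi=|\xi_\psi\rangle\langle\xi_\phi|+\sum_i|\pi_\psi(x_i-\psi(x_i))\xi_\psi\rangle\langle\pi_\phi(x_i)\xi_\phi|\,,\qquad
F(\psi,b)=V_\psi\pi_\phi(b)-\pi_\psi(b)V_\psi\,.$$
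The operator $F^\ast F$ acts on the fixed space of $\pi_\phi$. It is a finite sum of rank one operators, and $\psi$ enters only through their scalar coefficients. So it is norm continuous in $(\psi,b)\in S(\Bb)\times\Sigma$, for the weak$^\ast$ topology on $S(\Bb)$. Since $\Sigma$ is compact, $V_\psi/\epsilon$ is a probe for all $\psi$ near $\phi$. Now $V_\psi\xi_\phi=\xi_\psi$ and $V_\psi^\ast\xi_\psi=\xi_\phi$. Consequently, for these $\psi$ and all $b\in\Bb$,
$$|\phi(b)-\psi(b)|=|\langle\xi_\psi,F(\psi,b)\xi_\phi\rangle|\leq\epsilon\,M(b)\,.$$
Thus $\{M\leq1\}$ is an equicontinuous family of functions on the compact connected space $S(\Bb)$. Its members vanishing at a given state are therefore uniformly bounded. The Arzel\`a-Ascoli theorem and the inequality $\|b\|\leq2\sup_\psi|\psi(b)|$ finish the proof.
\EPf

\noindent For $M_0$ the following form of exactness is used.

\begin{res}[\cite{Oz00}]
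\label{res-oz}
If $G$ is exact, then for every finite set $F_0\subset G$ and every $\epsilon>0$ there are a finite set $F\subset G$ and unit vectors $(\xi_g)_{g\in G}$ in a Hilbert space $\Ee$ such that, for all $g$, $\|\xi_{sg}-\xi_g\|\leq\epsilon$ if $s\in F_0$, and $\langle\xi_{sg},\xi_g\rangle=0$ if $s\notin F$.
\end{res}

\begin{proposi}
\label{prop-comp0}
If $G$ is exact, the set $\{M_0\leq1\}$ is precompact in $\Bb/\CM1$.
\end{proposi}

\Pf (i) Let $b_s\in\Aa$ be the Fourier coefficients of $b\in\Bb$. In a regular representation, the $(g,s^{-1}g)$ entry of $b$ is $x=\rho(\alpha_g^{-1}(b_s))$, and that of $[T,b]$ is $T_gx-xT_{s^{-1}g}$. Taking $\rho$ faithful, the scalar probe $T_g=\min\{\ell(g),\ell(s)\}$, and the entry $(s,e)$ gives $\ell(s)\|b_s\|\leq M_0(b)$. For any diagonal probe it follows that
$$\|[T_g,x]\|\leq M_0(b)+\ell(s)\|b_s\|\leq2M_0(b)\,.$$
Hence $M(b_s)=M_0(b_s)\leq2M_0(b)$. Let $B$ be the set of $b$ with $M_0(b)\leq1$ and $\phi_0(b_e)=0$. By Proposition~\ref{prop-comp}, for each $s$ the set $\{b_s\,;\,b\in B\}$ is precompact in $\Aa$.

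(ii) Apply Result~\ref{res-oz} with $F_0=\{\ell\leq2/\epsilon\}$. Then $\|\xi_{sg}-\xi_g\|\leq\epsilon\,\ell(s)$ for all $s,g$. Define an isometry $V:\ell^2(G,\Hh)\to\ell^2(G,\Hh\otimes\Ee)$ by $(V\eta)(g)=\eta(g)\otimes\xi_g$. It intertwines the actions of $\Aa$, and $V/\epsilon$ is a diagonal probe. Thus $\|b-V^\ast bV\|\leq\epsilon M_0(b)$. Moreover $V^\ast bV=\sum_{s\in F}V^\ast b_su_sV$, first for finite sums and then by continuity. Therefore
$$\|b\|\leq\epsilon\,M_0(b)+\sum_{s\in F}\|b_s\|\,.$$
Applied to differences of elements of $B$, this inequality and (i) show that $B$ is totally bounded.
\EPf

\section{Distortion of the Connes Metric}
\label{sect-dist}

\noindent To bound $d_\ast$ from above, probes must be produced from the mere fact that two states are close. For two points of a classical space, the unitary exchanging them does this. This section shows that a substitute always exists.

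\subsection{Close States Are Separated by a Unitary}

\noindent The proof below starts from the Hahn-Banach description of the Connes metric (compare \cite{DM18}). It then adapts a classical method for implementing a derivation in a cyclic representation (\cite{BR87}, Section 3.2).

\begin{lemma}
\label{lem-key}
Let $\phi,\psi\in S(\Aa)$ satisfy $d_X(\phi,\psi)\leq r$. There are a representation $\rho$ of $\Aa$ and a unitary $U$ on its space such that, for all $a\in\Aa$,
$$|\phi(a)-\psi(a)|\leq2\,\|[U,\rho(a)]\|\,,\hspace{1.5cm}\|[U,\rho(a)]\|\leq r\,L_X(a)\,.$$
The second inequality also holds for matrices over $\Aa$.
\end{lemma}

\Pf (i) Put $f=(\phi-\psi)/2$. The functional $[D,a]\mapsto f(a)$ is well defined on a subspace of $B(\Hh)$ and has norm at most $r/2$. Extend it to $B(\Hh)$ with the same norm. On a unital $C^\ast$-algebra, a functional of norm at most one is a matrix coefficient of a representation, with vectors of norm at most one. Applying this both to the extension and to $f$ gives
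$$f(a)=\frac r2\,\langle\zeta,\Pi([D,a])\eta\rangle=\langle v,\rho_0(a)w\rangle\qquad(a\in\Cc^1(X))\,.$$
Here $\Pi$ represents $B(\Hh)$, $\rho_0$ represents $\Aa$, and the four vectors have norm at most one.

Let $\Hh_1$ be the cyclic subspace for $\Aa$ generated by $\xi_1=\eta\oplus w$ in $\Pi\oplus\rho_0$. Let $\Hh_2$ be the one generated by $\xi_2=\zeta$ in $\Pi$. Let $\rho$ be the representation of $\Aa$ on $\Hh_1\oplus\Hh_2$. The first coordinate map $I$ from $\Hh_1$ to the space of $\Pi$, and the projection $P$ from that space onto $\Hh_2$, intertwine the actions of $\Aa$. Hence
$$\delta(a)=\frac r2\,P\,\Pi([D,a])\,I\ :\ \Hh_1\to\Hh_2$$
satisfies $\delta(ab)=\delta(a)b+a\delta(b)$. Also $\|\delta(a)\|\leq rL_X(a)/2$, for matrices as well. If $v_1$ is the projection of $0\oplus v$ onto $\Hh_1$, then
$$f(a)=\langle\xi_2,\delta(a)\xi_1\rangle=\langle v_1,a\xi_1\rangle\,.$$

(ii) For $a,b\in\Cc^1(X)$ the Leibniz rule gives
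$$\langle b\xi_2,\delta(a)\xi_1\rangle=f(b^\ast a)-\langle\xi_2,\delta(b^\ast)a\xi_1\rangle=\langle bv_1-\delta(b^\ast)^\ast\xi_2,\,a\xi_1\rangle\,.$$
The vectors $b\xi_2$ are dense in $\Hh_2$. So the map $a\xi_1\mapsto\delta(a)\xi_1$ is well defined and closable. Its closure $S$ is densely defined, with $S\xi_1=0$ and $S^\ast\xi_2=v_1$. The identity $Sa-aS=\delta(a)$ holds on $\Cc^1(X)\xi_1$. It follows that $a$ preserves the domain of $S$ and that the identity holds there. Taking adjoints, $a$ preserves the domain of $S^\ast$, and $S^\ast a-aS^\ast=-\delta(a^\ast)^\ast$. Thus
$$Q=\begin{bmatrix}0&S^\ast\\S&0\end{bmatrix}\quad\text{is selfadjoint, and}\quad[Q,\rho(a)]=\begin{bmatrix}0&-\delta(a^\ast)^\ast\\\delta(a)&0\end{bmatrix}.$$

(iii) Let $U$ be the Cayley transform of $Q$. Then $\|[U,\rho(a)]\|\leq rL_X(a)$ by eq.~(\ref{eq-cayley}), for matrices as well. Moreover $\|\xi_1\|_Q^2\leq2$, $\|\xi_2\|_Q^2\leq2$ and $f(a)=\langle\xi_2,[Q,\rho(a)]\xi_1\rangle$. So eq.~(\ref{eq-cayley}) also gives $|f(a)|\leq\|[U,\rho(a)]\|$. This extends to all $a\in\Aa$ by continuity.
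\EPf

\subsection{Proof of Theorem~\ref{th-main}}

\noindent Let $Y$ be the extension of Proposition~\ref{prop-dirac}, with seminorm $M_0$ if $G$ is exact and with seminorm $M$ otherwise. Then (iv) holds. Part (i) follows from Propositions~\ref{prop-comp} and \ref{prop-comp0}, and (ii) from Lemma~\ref{lem-max}. In both cases $L_Y=M_0$ on $\Aa$.

For (iii), let $r=d_X(\phi,\psi)>0$ and take $\rho,U$ from Lemma~\ref{lem-key}. Fix $n\geq1$ and put $\mu=\max\{\Omega_n(r),1/n\}$. For any unit vector $\xi$, the vector states of $\xi$ and $U\xi$ are at $d_X$-distance at most $r$. If $\ell(g)<n$, their compositions with $\alpha_g^{-1}$ are then at distance at most $\mu$. This means that
$$|\langle\xi,(U^\ast\rho(a)U-\rho(a))\xi\rangle|\leq\mu\,L_X(\alpha_g(a))\,.$$
The norm is at most twice the numerical radius, so $\|[U,\rho(a)]\|\leq2\mu L_X(\alpha_g(a))$ for $\ell(g)<n$. Since $\mu n\geq1$, the family
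$$T_g=\frac1{2\mu}\Big(1-\frac{\ell(g)}n\Big)_+U$$
satisfies (\ref{eq-diag}). Hence $|\phi(a)-\psi(a)|\leq4\mu\|[T_e,\rho(a)]\|\leq4\mu L_Y(a)$ for $a\in\Aa$. Taking the infimum over $n$ gives $d_Y(\phi,\psi)\leq4\varpi(r)$.
\EPf

\subsection{Proof of Corollary~\ref{cor-rates}}

\noindent Since $\varpi$ is nondecreasing, $m\leq4\varpi$. In (i), $\Omega_n(r)\leq Kr$ for all $n$, so $\varpi(r)\leq Kr$. For the first claim of (ii), take $n=\lceil r^{-\theta/(1+s)}\rceil$. In (iii), $\Omega_n(r)\leq K^nr$ for some $K>1$, and one takes $n=\lfloor\frac12\log_K(1/r)\rfloor$.

For the converse statements, choose $R$ such that every $a$ with $L_X(a)\leq1$ is within distance $R$ of a scalar. The Leibniz rule gives $L_Y(\alpha_g(a))\leq1+2R\,\ell(g)$ for such $a$. Therefore
$$\Omega_n(r)\leq(1+2R)\,n\,m(r)\,.$$
Together with the minimality of $d_\ast$, this proves the second claim of (ii). If $0<m(r)<1$, the choice $n=\lceil m(r)^{-1/2}\rceil$ gives $\varpi(r)\leq2(1+2R)\,m(r)^{1/2}$. If $m(r)=0$ then $\varpi(r)=0$. If $m(r)\geq1$ and $r\leq1$, the choice $n=1$ gives $\varpi(r)\leq1$. This proves (iv).
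\EPf

\section{Classical Metric Spaces}
\label{sect-class}

\subsection{Proof of Theorem~\ref{th-class}}

\noindent (i) Let $R>0$ be the infimum in the statement. Given $g$, put $t=d(gx,gy)$ and $a(z)=\min\{d(z,gx),t\}-t/2$. Then $L_X(a)\leq1$ and $\|a\|\leq t/2$. The function $b=u_g^\ast au_g$ satisfies $|b(x)-b(y)|=t$ and $L_Y(b)\leq1+\ell(g)t$. Hence $1/d_\ast(x,y)\leq1/t+\ell(g)$ for every $g$, that is, $1/d_\ast(x,y)\leq R$.

Conversely, put
$$\rho(a)=\begin{bmatrix}a(x)&0\\0&a(y)\end{bmatrix},\hspace{1.5cm}T_g=(R-\ell(g))_+\begin{bmatrix}0&1\\1&0\end{bmatrix}.$$
The Lipschitz constant of a complex function $a$ is at most $L_X(a)$, as one sees from the real parts of the $e^{i\theta}a$. Since $(R-\ell(g))_+\leq1/d(gx,gy)$, the conditions (\ref{eq-diag}) hold. Therefore
\begin{equation}
\label{eq-twopt}
R\,|a(x)-a(y)|\leq L_Y(a)\qquad(a\in\Aa)\,,
\end{equation}
and $d_\ast(x,y)\leq1/R$.

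(ii) The metric $d_X$ equals $d$ on points, so (\ref{eq-crit}) is necessary by (i). If it holds, eq.~(\ref{eq-twopt}) gives $L_X(a)\leq KL_Y(a)$ for real $a$. Thus $d_\ast\leq Kd_X$ on $S(\Aa)$.

(iii) Let $Z=[0,1]^G$, with $(gx)_h=x_{g^{-1}h}$ and $d(x,y)=\sup_h|x_h-y_h|/\Lambda(h)$. This space is compact because $\Lambda$ is proper. It has the following property.

\vspace{.1cm}

\noindent $(\ast)$ {\em Each $g$ is $\Lambda(g)$-Lipschitz, and for $0<t\leq1$ there are $x,y$ with $d(gx,gy)=t$ and $d(x,y)=t/\Lambda(g)$.}

\vspace{.1cm}

\noindent The first claim follows from $\Lambda(h)\leq\Lambda(g)\Lambda(gh)$. For the second, let $x,y$ differ by $t$ at the coordinate $g^{-1}$ and agree elsewhere.

Put $\Lambda_n=\max_{\ell(g)<n}\Lambda(g)$, so that $\Omega_n(r)\leq r\Lambda_n$. For $0<r\leq1$, let $n\geq1$ be the largest integer with $r\Lambda_n\leq1/n$. Then $\varpi(r)\leq1/n$. By maximality there is $g$ with $\ell(g)\leq n$ and $r\Lambda(g)>1/(n+1)$. Take $t=1/(n+1)$ in $(\ast)$. Then $d(x,y)\leq r$, and (i) gives $d_\ast(x,y)\geq1/(2n+1)$. Altogether
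\begin{equation}
\label{eq-sharp}
\frac{\varpi(r)}3\leq\frac1{3n}\leq m(r)\leq\frac4n\,.
\end{equation}
\EPf

\subsection{Examples}
\label{ssect-ex}

\noindent For a word length on an infinite group, the weights $(1+\ell)^s$ with $s>0$, and $2^\ell$, give $m(r)\asymp r^{1/(1+s)}$ and $m(r)\asymp1/\log(1/r)$, by eq.~(\ref{eq-sharp}). These are the rates of Corollary~\ref{cor-rates}(ii), with $\theta=1$, and (iii). The next examples are the maps which motivated the metric bundle in \cite{BMR}.

\begin{exam}[{\bf Toral automorphisms}]
A matrix $A\in GL_k(\ZM)$ acts on the flat torus $\RM^k/2\pi\ZM^k$. Property $(\ast)$ holds with $\Lambda(n)=\|A^n\|$: take $x-y$ in the direction most stretched by $A^n$. The proof of eq.~(\ref{eq-sharp}) used only $(\ast)$ and $\Lambda(e)=1$. So $m(r)\asymp1/\log(1/r)$ for the Arnold cat map, and $m(r)\asymp\sqrt r$ for a parabolic automorphism of the $2$-torus. In both cases the crossed product itself is a compact spectral metric space with isometric dual action, and no extension has a better modulus.
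\hfill $\Box$
\end{exam}

\begin{exam}[{\bf The full shift}]
On $\{0,1\}^\ZM$ let $1/d(x,y)=1+\min\{|n|\,;\,x_n\neq y_n\}$. One step of the shift changes $1/d$ by at most $1$. So (\ref{eq-crit}) holds with $K=1$, and $d_\ast=d_X$. Yet the shift is expansive, hence not equicontinuous for any compatible metric. Thus the commutation in Result~\ref{res-BMR}(ii) cannot be omitted from that statement.
\hfill $\Box$
\end{exam}

\begin{rem}
On a length space the commutation can be omitted. For nearby points, (\ref{eq-crit}) gives
$$d(gx,gy)\leq \frac{K\,d(x,y)}{1-K\ell(g)\,d(x,y)}\,.$$
Subdividing paths then shows that every $g$ is $K$-Lipschitz.
\hfill $\Box$
\end{rem}

\section{Automorphisms of Linear Growth}
\label{sect-lin}

\noindent In this section $G=\ZM$. The probes of Section~\ref{sect-dist} were multiples of one unitary. To do better, the operator has to be corrected as it moves along the orbit.

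\subsection{An Approximation Lemma}

\noindent The next lemma is a noncommutative form of the fact that a real function which is Lipschitz up to a bounded error lies at bounded distance from a Lipschitz function. If $L_X$ is replaced by zero, it becomes Christensen's estimate for the distance to a commutant \cite{Ch82}, with a worse constant. An operator $T$ acts diagonally on column vectors.

\begin{lemma}
\label{lem-approx}
Let $\rho$ be a representation of $\Aa$ on $\Hh_0$, let $T\in B(\Hh_0)$ and let $\beta,\gamma>0$. Assume that $\|[T,\rho(a)]\|\leq\beta L_X(a)+\gamma\|a\|$ for all square matrices $a$ over $\Aa$. Then there is $T'\in B(\Hh_0)$ with $\|T-T'\|\leq3\gamma$ and $\|[T',\rho(a)]\|\leq3\beta L_X(a)$ for all such $a$.
\end{lemma}

\Pf (i) After rescaling $T$ and $D$, assume $\beta=\gamma=1$. Let $\Dd$ be the set of normal functionals on $B(\Hh_0)$ of the form
$$\omega(S)=\langle\zeta,[S,a]\eta\rangle\,,\qquad k\geq1,\quad a\in M_k(\Aa),\quad L_X(a)\leq1,\quad\|\zeta\|,\|\eta\|\leq1\,,$$
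with $\zeta,\eta\in\Hh_0^k$. Direct sums show that $\Dd$ is absolutely convex. Its polar $\Dd^\circ$ consists of the $S$ such that $\|[S,a]\|\leq L_X(a)$ for all matrices $a$. The claim is that $T/3$ lies in the sum of $\Dd^\circ$ and the unit ball. This sum is absolutely convex and weak$^\ast$ closed.

Suppose the claim fails. Separation and the bipolar theorem give $\omega$ in the norm closure of $\Dd$, with $\|\omega\|\leq1$ and $|\omega(T)|>3$. After approximation and a slight rescaling, $\omega$ can be taken in $\Dd$.

(ii) The density of $\omega$ has finite rank and trace norm at most one. So $\omega(S)=\langle v,Sw\rangle$ for some finite columns $v,w$ of norm at most one. Replace $a,\eta,\zeta,v$ by $a\oplus0$, $\eta\oplus w$, $\zeta\oplus0$, $0\oplus v$. Then
\begin{equation}
\label{eq-two}
\omega(S)=\langle\zeta,[S,a]\eta\rangle=\langle v,S\eta\rangle\qquad(S\in B(\Hh_0))\,.
\end{equation}
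Let $E$ be the span of the components of $\eta,\zeta,v,a\eta$ and $a^\ast\zeta$. Append small multiples of a basis of $E$ to both $\eta$ and $\zeta$, and append zeros to $a$ and $v$. Eq.~(\ref{eq-two}) remains true. Now the components of $\eta$ span $E$, and so do those of $\zeta$. Moreover $\|\eta\|^2\leq2+\epsilon$ and $\|\zeta\|^2+\|v\|^2\leq2+\epsilon$, with $\epsilon>0$ as small as desired. Let $k$ denote the new size.

(iii) For $\xi\in E^k$, let $\hat\xi:\CM^k\to E$ send the $i$-th basis vector to $\xi_i$. Let $P$ and $R$ be the operators associated in this way with $a\eta$ and with $a^\ast\zeta+v$. Eq.~(\ref{eq-two}) says that $P\hat\zeta^\ast=\hat\eta R^\ast$. The maps $\hat\eta,\hat\zeta$ are onto, so they have right inverses $\hat\eta^+,\hat\zeta^+$. The scalar matrix
$$\Gamma=\hat\eta^+P+(1-\hat\eta^+\hat\eta)\,R^\ast(\hat\zeta^+)^\ast$$
satisfies $\hat\eta\Gamma=P$ and $\Gamma\hat\zeta^\ast=R^\ast$. Put $b=a-\Gamma^{\rm t}\in M_k(\Aa)$, where $\Gamma^{\rm t}$ is the transpose. These two equations become
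$$b\eta=0\,,\hspace{1.5cm}b^\ast\zeta=-v\,.$$
Scalar matrices commute with $T$ and with $D$. Hence $L_X(b)\leq1$ and $\omega(T)=\langle\zeta,[T,b]\eta\rangle$.

(iv) Let $U\in M_{2k}(\Aa)$ be the Cayley transform of $Q=\left[\begin{smallmatrix}0&b^\ast\\b&0\end{smallmatrix}\right]$. By eqs.~(\ref{eq-sup}) and (\ref{eq-cayley}), $L_X(U)\leq2L_X(Q)\leq2$. The hypothesis then gives $\|[T,U]\|\leq3$. Apply eq.~(\ref{eq-cayley}) to $[Q,T]$ and the vectors $0\oplus\zeta$ and $\eta\oplus0$. It yields $2|\omega(T)|\leq3(2+\epsilon)$. For small $\epsilon$ this contradicts (i).
\EPf

\subsection{Proof of Theorem~\ref{th-lin}(i)}

\noindent Put $J=\lceil\sqrt{\log_2(1/r)}\,\rceil$ and $q=2^J$. For $0\leq j\leq J$ put $t_j=q^{J-j}$ and $\kappa_j=4(4K)^j$. Then $t_0\geq1/r$ and $t_J=1$. Let $L_n=L_X\circ\alpha^{\max\{n,0\}}$. Each $L_n$ is the seminorm of a spectral triple, and (\ref{eq-lin}) gives
\begin{equation}
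\label{eq-Ln}
L_{n'}(a)\leq K\big(L_n(a)+|n-n'|\,\|a\|\big)\,.
\end{equation}
Take $\rho,U$ from Lemma~\ref{lem-key}. It will be shown, by induction on $j\leq J$, that there is a bounded sequence $(T_n)_{n\in\ZM}$ with $T_n=U$ for $n\leq0$ and, for all matrices $a$,
\begin{equation}
\label{eq-ind}
\|[T_n,a]\|\leq\kappa_jr\big(L_n(a)+(t_j-1)\|a\|\big)\,,\hspace{1cm}\|T_{n+1}-T_n\|\leq2\kappa_jqr\,.
\end{equation}
For $j=0$ the constant sequence $U$ works, because $\kappa_0r(t_0-1)\geq4(1-r)\geq2$.

Assume (\ref{eq-ind}) for some $j<J$. Lemma~\ref{lem-approx} provides operators $T_n'$ with
$$\|T_n-T_n'\|\leq3\kappa_jrt_j\,,\hspace{1.5cm}\|[T_n',a]\|\leq3\kappa_jr\,L_n(a)\,.$$
For $n\leq0$ choose $T_n'=U$, which is allowed by Lemma~\ref{lem-key}. With $t=t_{j+1}$, define
$$T_n''=\frac1t\sum_{i=0}^{t-1}T'_{n-i}\,.$$
This sequence is bounded and equals $U$ for $n\leq0$. By eq.~(\ref{eq-Ln}) it satisfies the first inequality of (\ref{eq-ind}) for $j+1$. The second follows from
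$$\|T''_{n+1}-T''_n\|=\frac{\|T'_{n+1}-T'_{n+1-t}\|}t\leq2\kappa_jqr+\frac{6\kappa_jrt_j}t=8\kappa_jqr\leq2\kappa_{j+1}qr\,.$$

For $j=J$ the term in $\|a\|$ vanishes. Keep the operators $T_n$ with $n\geq0$. The same construction for $\alpha^{-1}$, with the same $U$, provides operators for $n\leq0$, and the two halves agree at $T_0=U$. Divided by $2\kappa_Jqr$, the resulting sequence satisfies (\ref{eq-diag}). Hence, for $a\in\Aa$,
$$|\phi(a)-\psi(a)|\leq2\|[U,a]\|\leq4\kappa_Jqr\,L_Y(a)=16\,(8K)^Jr\,L_Y(a)\,.$$
\EPf

\subsection{Proof of Theorem~\ref{th-lin}(ii)}

\noindent The example has $J$ scales, with ratio $2^J$ between neighbours. At each scale the metric oscillates too fast for an extension to follow it, and this costs a factor $2$.

\vspace{.1cm}

\noindent (i) {\em The space.} For $J\geq3$ put $q=2^J$ and $R_j=q^{J+1-j}$ for $0\leq j\leq J+1$. The dependence on $J$ will often be omitted. Let $\Ee_J$ have the orthonormal basis $\zeta,e_0,\dots,e_J$. For $n\in\ZM$ define
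$$c_j(n)=2\cos\frac{\pi n}{R_{j+1}}\quad(1\leq j\leq J)\,,\qquad f_j(n)=R_je_j+c_{j+1}(n)R_{j+1}e_{j+1}\quad(0\leq j\leq J)\,.$$
Terms containing $c_j$ with $j>J$ are zero by convention. All these sequences have period $R_0$.

Let $\Aa$ be the unitization of the $c_0$-direct sum of the algebras $B(\Ee_J)$, indexed by the pairs $(J,n)$ with $J\geq3$ and $n\in\ZM/R_0\ZM$. An element $a$ has entries $a_{J,n}$ and a scalar limit $a_\infty$. Put $\alpha(a)_{J,n}=a_{J,n-1}$.

For $f\in\Ee_J$, let $T_f=\left[\begin{smallmatrix}0&f^\ast\\f&0\end{smallmatrix}\right]$ act on $\CM\oplus\Ee_J$. It is real-linear in $f$ and has norm $\|f\|$. With $\tilde a=a_{J,n}-a_\infty$,
$$\|[T_f,a_\infty\oplus a_{J,n}]\|=\max\{\|\tilde af\|,\|\tilde a^\ast f\|\}\,.$$
Let $\Ff_{J,n}$ consist of $f_0(n),\dots,f_J(n)$ and of the $J+2$ basis vectors multiplied by $q/2$. Represent $\Aa$ by the direct sum of the maps $a\mapsto a_\infty\oplus a_{J,n}$, over all $(J,n)$ and $f\in\Ff_{J,n}$. Let $D$ be the direct sum of the $T_f$, shifted by scalars large enough to make the resolvent compact. Then $L_X$ is the supremum of the commutator norms above, and it is finite on finitely supported elements. If $L_X(a)\leq1$, then $\|a_{J,n}-a_\infty\|\leq2^{1-J}\sqrt{J+2}$. So $X$ is a compact spectral metric space.

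\vspace{.1cm}

\noindent (ii) {\em Linear growth.} The number $L_X(\alpha^p(a))$ is the supremum of $\|[T_f,a_\infty\oplus a_{J,n}]\|$ over all $(J,n)$ and $f\in\Ff_{J,n+p}$. Only the vectors $f_j(n)$ with $j<J$ depend on $n$. With $\Delta=c_{j+1}(n+p)-c_{j+1}(n)$, they satisfy
$$f_j(n+p)=f_j(n)+\Delta\,f_{j+1}(n)-\Delta\,c_{j+2}(n)R_{j+2}\,e_{j+2}\,.$$
Here $|\Delta|\leq\min\{4,2\pi|p|/R_{j+2}\}$, so the last vector has norm at most $4\pi|p|$. Therefore $L_X(\alpha^p(a))\leq5L_X(a)+8\pi|p|\,\|a\|$, for matrices as well.

\vspace{.1cm}

\noindent (iii) {\em Test elements.} Fix $J$ and define
$$h_0(n)=h_0=\frac{e_0}{R_0}\,,\hspace{1.5cm}h_j(n)=\frac{e_j}{R_j}-c_j(n)\,h_{j-1}(n)\quad(1\leq j\leq J)\,.$$
By induction, $\langle h_j(n),f_i(n)\rangle=\delta_{ij}$ and $\|h_j(n)\|\leq2/R_j\leq2/q$. For $h$ in the real span of the $e_j$, let $a(h)\in\Aa$ have the entry $|\zeta\rangle\langle h|$ at $(J,0)$ and zero elsewhere. Since $\zeta$ is orthogonal to all the $f_i(n)$,
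\begin{equation}
\label{eq-test}
L_X\big(\alpha^n(a(h_j(n)))\big)\leq1\,.
\end{equation}

\vspace{.1cm}

\noindent (iv) {\em An estimate for all extensions.} Let $Y$ be an extension and put $u=u_1$. Define
$$\partial_n(h)=[u^{-n}\hD u^n,a(h)]=u^{-n}[\hD,\alpha^n(a(h))]u^n\,,\qquad E_j(n)=\partial_n(h_j(n))\,.$$
Since $L_Y(u)\leq1$, one has $\|\partial_{n+1}(h)-\partial_n(h)\|\leq2\|h\|$. By eq.~(\ref{eq-test}), the numbers $s_j=\sup_n\|E_j(n)\|$ are at most $1$. By linearity,
\begin{equation}
\label{eq-rec}
E_j(n)+c_j(n)E_{j-1}(n)=\partial_n(e_j)/R_j\,.
\end{equation}
Let $l_j$ be the Lipschitz constant of $n\mapsto E_j(n)$. Then $l_0\leq2/R_0$ and $l_j\leq2/R_j+2\pi/R_{j+1}+2l_{j-1}$. As $q\geq8$, induction gives $l_j\leq10/R_{j+1}$.

Let $1\leq j\leq J$ and $n\in\ZM$. The integer $n$ lies between two consecutive multiples of $R_{j+1}$. Call them $n_+$ and $n_-$, in such a way that $c_j(n_\pm)=\pm2$. Subtracting eq.~(\ref{eq-rec}) at these two points gives
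$$\|E_{j-1}(n_+)+E_{j-1}(n_-)\|\leq s_j+1/q\,.$$
The sum on the left differs from $2E_{j-1}(n)$ by at most $l_{j-1}R_{j+1}\leq10/q$. Hence $2s_{j-1}\leq s_j+11/q$. Iterating from $s_J\leq1$ yields
$$L_Y(a(h_0))\leq s_0\leq2^{-J}+11/q=12/q\,.$$

\vspace{.1cm}

\noindent (v) {\em The states.} Put $f=f_0(0)$, so that $R_0\leq\|f\|\leq2R_0$. Let $\phi,\psi$ be the vector states of $(f/\|f\|\pm\zeta)/\sqrt2$ at the entry $(J,0)$. With $\tilde a=a_{J,0}-a_\infty$,
$$\phi(a)-\psi(a)=\frac{\langle\zeta,\tilde af\rangle+\langle\tilde a^\ast f,\zeta\rangle}{\|f\|}\,.$$
This has modulus at most $2L_X(a)/\|f\|$, and it equals $1/\|f\|$ for $a=a(h_0)$. So $r=d_X(\phi,\psi)$ lies between $1/\|f\|$ and $2/\|f\|$, and it tends to zero as $J\to\infty$. By (iv),
$$d_Y(\phi,\psi)\geq\frac q{12\|f\|}\geq\frac{2^Jr}{24}\,.$$
Finally $\log_2(1/r)\leq J(J+1)+1\leq(J+1)^2$, so $2^J\geq\frac12\,2^{\sqrt{\log_2(1/r)}}$. This is the required bound.
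\EPf

\end{document}
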